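\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath,xspace,hyperref}

\newcommand{\NP}{{\sf NP}\xspace}
\newcommand{\ETH}{{\sf ETH}\xspace}
\newcommand{\rw}{{\sf rw}}
\newcommand{\mos}{{\sf mos}}
\newcommand{\mes}{{\sf mes}}
\newcommand{\Xo}{\chi_{\sf odd}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of the tight rank-width bounds for odd induced subgraphs and odd colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for odd induced subgraphs and odd colorings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Belmonte and Sau proved that, given a decomposition tree of width $\rw$, a largest induced subgraph with all degrees odd (or all even) can be found in time $\Ocal^*(2^{3\rw})$, and a partition into $q$ odd induced subgraphs in time $\Ocal^*(2^{\Ocal(q\cdot\rw)})$. They also proved that, under the \ETH, the dependence on $\rw$ cannot be made subexponential. We give a short proof of all these statements. The algorithms are instances of a single recurrence, whose running time follows from the rank--nullity theorem. The lower bounds come from three identities, each obtained by replacing every edge of a graph with a gadget on at most four vertices.

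\keywords{odd subgraph; odd coloring; rank-width; syndrome decoding; Exponential Time Hypothesis.}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Call a graph \emph{even} if all its degrees are even, and \emph{odd} if they are all odd. By a theorem of Gallai (see~\cite{Lov79}), two even induced subgraphs always suffice to partition the vertices of a graph. The odd case behaves differently. Scott~\cite{Scott01} showed that a partition into odd induced subgraphs exists exactly when every component has even order, and that the least number $\Xo(G)$ of parts is unbounded. Write $\mos(G)$ and $\mes(G)$ for the maximum orders of an odd and of an even induced subgraph of $G$. A linear lower bound on $\mos(G)$, for graphs without isolated vertices, was a conjecture for decades until Ferber and Krivelevich~\cite{FK22} proved it.

\smallskip

Computing $\mos(G)$ and $\mes(G)$ is \NP-hard by work of Cai and Yang~\cite{CaiY11}. The main result of Belmonte and Sau~\cite{BS21} determines how these problems, and odd coloring, depend on rank-width. Given a decomposition tree of width $\rw$, they compute $\mos(G)$ and $\mes(G)$ in time $\Ocal^*(2^{3\rw})$ and decide whether $\Xo(G)\le q$ in time $\Ocal^*(2^{\Ocal(q\cdot\rw)})$. Under the Exponential Time Hypothesis (\ETH), they rule out time $2^{o(n)}$ on $n$-vertex graphs, and hence time $\Ocal^*(2^{o(\rw)})$, for $\mos$, for $\mes$, and for each fixed $q\ge3$. For $q\le 2$ they give a polynomial-time algorithm.

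This behavior is unusual: for \textsc{Independent Set}, the running time $\Ocal^*(2^{\Ocal(\rw^2)})$ of Bui-Xuan et al.~\cite{BTV10} is optimal under the \ETH~\cite{BKN23}. The coloring algorithm of~\cite{BS21} has since been applied in~\cite{BHKM23}, and many other parity conditions on colorings are classified in~\cite{BBKM26}. We know of no later proof of the algorithms of~\cite{BS21}.

\medskip
\noindent\textbf{Our contribution.} We reprove all the results of~\cite{BS21} just listed, with the same running times and without using any statement from that paper.

The original algorithm indexes its tables by pairs of representatives of equivalence classes. It combines them under three compatibility conditions, which are verified by a case analysis on parities, and it is then adapted to each of the other problems. We instead let every vertex guess the parity of its number of neighbors in the solution, and record the errors in one vector. For odd subgraphs, this means that each vertex $v$ picks one of the sets $\emptyset$, $\{v\}$, $N[v]$, the last one if $v$ is in the solution, and the chosen sets must sum to zero modulo~2. The recurrence is then the one for \textsc{Subset Sum}. The combinations to be tried at a node of the tree form the kernel of a linear map, and its dimension is the sum of three cut-ranks. This one argument (Theorem~\ref{thm:dp}) covers all the problems.

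The original lower bound for $\mes$ starts from a restricted version of \textsc{2in3-Sat}, uses variable gadgets with at least 90 vertices, and is proved through five claims, one of which repairs a solution in three stages. A further reduction handles $\mos$. (A footnote in~\cite{BS21} reports another proof for $\mes$, by a chain of reductions from \textsc{Maximum Cut}.) We reduce both problems directly from \textsc{Independent Set}, by replacing each edge with a $K_4$ or a $K_3$. For colorings we keep the idea from~\cite{BS21} of subdividing edges, but doubling the edges first removes the need for a theorem on orientations.

The technique behind our algorithm is not new. Dynamic programming over partial syndromes is classical in decoding~\cite{Wolf78}. Its version on trees, with the accompanying dimension counts, is developed by Forney~\cite{Forney03} and Kashyap~\cite{Kashyap09}; see Cheng and Pan~\cite{CP26} for a recent use together with rank-width. Cunningham and Geelen~\cite{CG07} use the same scheme for integer programs of small branch-width. The subspaces that we attach to vertices go back to Bouchet's isotropic systems~\cite{Bouchet88}, and Jeong, Kim, and Oum~\cite{JKO21} use them to express rank-width as a branch-width. What we add is the observation that the problems of~\cite{BS21} fit this scheme directly. Our clique gadget is a variant of Poljak's double subdivision~\cite{Poljak74}.

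\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation. The lower bounds are proved in Section~\ref{sec:hard} and the algorithms in Section~\ref{sec:DP}. Section~\ref{sec:concl} raises two questions, and Appendix~\ref{sec:DS} treats domination problems. We do not revisit the combinatorial bounds of~\cite{BS21} for tree-width and joins.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Graphs.} Unless stated otherwise, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges. Its independence number is $\alpha(G)$ and its chromatic number is $\chi(G)$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $\overline X=V\setminus X$. All linear algebra is over $\F={\sf GF}(2)$.

\medskip
\noindent\textbf{Complexity.} The notation $\Ocal^*$ omits factors polynomial in $n$. Our lower bounds rely only on the following standard fact.

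\begin{proposition}[\cite{IPZ01}; see also {\cite[Chapter 14]{FPTbook}}]\label{prop:eth}
\textsc{Independent Set} and \textsc{$3$-Coloring} are \NP-hard, and under the \ETH neither has an algorithm running in time $2^{o(n+m)}$.
\end{proposition}

\noindent\textbf{Rank-width.} Let $A$ be the adjacency matrix of $G$. The \emph{cut-rank} $\rho(X)$ of a set $X\subseteq V$ is the rank of the submatrix $A[\overline X,X]$. As $A$ is symmetric, $\rho(X)=\rho(\overline X)$. A \emph{decomposition tree} is a rooted tree whose leaves are the vertices of $G$ and whose internal nodes have two children each. We identify a node with the set of leaves below it. The \emph{width} of the tree is the largest cut-rank of a node, and the \emph{rank-width} of $G$ is the least possible width. Only edgeless graphs have rank-width zero, so we assume $\rw\ge1$ throughout.

\medskip
\noindent\textbf{The problems.} \textsc{Maximum Odd Subgraph} and \textsc{Maximum Even Subgraph} ask for $\mos(G)$ and $\mes(G)$. A coloring of $V$ is \emph{odd} if each vertex has an odd number of neighbors of its own color. \textsc{Odd $q$-Coloring} asks for an odd coloring with at most $q$ colors, that is, whether $\Xo(G)\le q$. We may assume $q\le n$.

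\section{Linear reductions and the case of two colors}
\label{sec:hard}

For $k\ge3$, let $G_k$ be obtained from $G$ by replacing each edge $e=uv$ with a clique $Q_e$ on $k$ new vertices, and joining one vertex of $Q_e$ to $u$ and another one to $v$. These two vertices are the \emph{ports} of $Q_e$.

\begin{lemma}\label{lem:cliques}
Let $S\subseteq V(G_k)$. If no vertex of $S\setminus V$ has degree $k-1$ in $G_k[S]$, then $|S|\le(k-1)m+\alpha(G)$.
\end{lemma}
\begin{proof}
We have $|S\cap Q_e|\le k-1$, since otherwise a vertex of $Q_e$ that is not a port has degree $k-1$. If equality holds, then $S$ contains a port of $Q_e$. This port has $k-2$ neighbors in $S\cap Q_e$, so its neighbor in $V$ is not in $S$. Thus $|S\cap Q_e|\le k-2$ for each of the $\ell$ edges $e$ of $G[S\cap V]$, and
\[
|S|\le (k-1)m+|S\cap V|-\ell .
\]
Deleting one end of each of these edges from $S\cap V$ leaves an independent set of $G$, so $|S\cap V|-\ell\le\alpha(G)$. \qed
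\end{proof}

\begin{theorem}\label{thm:hard-mos}
\textsc{Maximum Even Subgraph} and \textsc{Maximum Odd Subgraph} are \NP-hard, and under the \ETH neither has a $2^{o(n)}$-time algorithm.
\end{theorem}
\begin{proof}
Let $H$ consist of two copies of $G_3$, with an edge between the two copies of each vertex of $V$. We claim that
\[
\mes(G_4)=3m+\alpha(G)\qquad\text{and}\qquad \mos(H)=2\bigl(2m+\alpha(G)\bigr).
\]
Both graphs have $\Ocal(n+m)$ vertices, so the theorem then follows from Proposition~\ref{prop:eth}.

An even graph has no vertex of degree three, and an odd graph has none of degree two. Hence the upper bounds follow from Lemma~\ref{lem:cliques}, applied to $G_4$ and to each copy of $G_3$ in $H$. (A clique vertex of $H$ has all its neighbors in its own copy.)

For the lower bounds, take a maximum independent set $I$ of $G$. In $G_k$, delete $V\setminus I$ and one port of each clique, choosing the port adjacent to $I$ if there is one. What remains is $m$ disjoint copies of $K_{k-1}$ and the isolated vertices of $I$. For $k=4$ this graph is even. For $k=3$, its two copies induce a matching in $H$, which is odd. \qed
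\end{proof}

If $G$ has maximum degree three, then $G_4$ and $H$ have maximum degree at most four. Proposition~\ref{prop:eth} remains true for \textsc{Independent Set} on such graphs $G$~\cite{JS99}, so Theorem~\ref{thm:hard-mos} holds already for maximum degree four.

\begin{theorem}\label{thm:hard-col}
For each fixed $q\ge3$, \textsc{Odd $q$-Coloring} is \NP-complete, and under the \ETH it has no $2^{o(n)}$-time algorithm.
\end{theorem}
\begin{proof}
Build $G'$ from $G$ by replacing each edge $uv$ with two new vertices, both adjacent to exactly $u$ and $v$, and attaching a pendant vertex to each vertex of $V$. We claim that $\Xo(G')=\chi(G)$.

In an odd coloring of $G'$, a vertex of degree two shares its color with exactly one neighbor, so the restriction to $V$ is a proper coloring of $G$. Conversely, take a proper coloring of $G$. Give each pendant vertex the color of its neighbor, and give the two vertices replacing an edge the color of one and the same end of that edge. Each new vertex now has exactly one neighbor of its own color. For a vertex of $V$, the neighbors of its own color are its pendant vertex and some number of pairs. So the coloring is odd.

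Adding $q-3$ universal vertices reduces \textsc{$3$-Coloring} to \textsc{$q$-Coloring}. Both this step and the construction of $G'$ increase $n+m$ by at most a constant factor, so Proposition~\ref{prop:eth} applies. The problem is clearly in \NP. \qed
\end{proof}

The case $q=1$ is trivial. For completeness we include the argument of~\cite{BS21} for $q=2$, written without its edge variables.

\begin{theorem}\label{thm:two}
\textsc{Odd $2$-Coloring} has a polynomial-time algorithm.
\end{theorem}
\begin{proof}
A coloring $x\colon V\to\F$ is odd if and only if $\sum_{u\in N(v)}(1+x_u+x_v)=1$ for all $v\in V$. This is a linear system over $\F$. \qed
\end{proof}

\section{The dynamic programming algorithm}
\label{sec:DP}

We solve one problem that contains the three we are interested in. In \textsc{Parity Labeling} we are given $G$, an integer $d\ge1$, and for each vertex $v$ a weight function $w_v\colon\F^d\times\F^d\to\mathbb Z\cup\{-\infty\}$. The task is to compute
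\[
\max_{x\colon V\to\F^d}\ \sum_{v\in V}w_v\Bigl(x_v,\sum_{u\in N(v)}x_u\Bigr).
\]
In the next theorem, $\Ocal^*$ also omits factors polynomial in $d$ and in the bit length of a weight.

\begin{theorem}\label{thm:dp}
Given a decomposition tree of width at most $\rw$, \textsc{Parity Labeling} can be solved in time $\Ocal^*(2^{3d\cdot\rw})$.
\end{theorem}
\begin{proof}
A \emph{labeling} of a set $X\subseteq V$ gives each $v\in X$ an arbitrary pair $(x_v,y_v)\in\F^d\times\F^d$. Its \emph{weight} is $\sum_{v\in X}w_v(x_v,y_v)$. Its \emph{syndrome} is the map $s\colon V\to\F^d$ defined by
\[
s(v)=y_v+\sum_{u\in N(v)}x_u ,
\]
where $x$ and $y$ are taken to be zero outside $X$. The syndrome is linear in the labeling, so the syndromes of the labelings of $X$ form a vector space $U_X$. For $s\in U_X$, let $f_X(s)$ be the maximum weight of a labeling of $X$ with syndrome $s$. We have to compute $f_V(0)$.

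If $X$ and $Y$ are disjoint, a labeling of $X\cup Y$ is just a labeling of $X$ together with a labeling of $Y$, and weights and syndromes add. Hence $U_{X\cup Y}=U_X+U_Y$ and
\begin{equation}\label{eq:rec}
f_{X\cup Y}(t)=\max\{f_X(r)+f_Y(s)\ :\ r\in U_X,\ s\in U_Y,\ r+s=t\}.
\end{equation}
In each of the $d$ coordinates, the restriction of a syndrome to $\overline X$ ranges over the column space of $A[\overline X,X]$ as $x$ varies. For each $x$, the restriction to $X$ can be set arbitrarily by choosing $y$. Therefore
\begin{equation}\label{eq:dim}
\dim U_X=d\,\bigl(|X|+\rho(X)\bigr).
\end{equation}

Working up from the leaves, we compute for each node $X$ a table of the values $f_X(s)$ for $s\in B_X:=U_X\cap U_{\overline X}$. The table of the root contains $f_V(0)$. At a leaf we try all $4^d$ labelings. At a node with children $X$ and $Y$, let $Z=\overline{X\cup Y}$ and
\[
K=\{(r,s,t)\in U_X\times U_Y\times U_Z\ :\ r+s+t=0\}.
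\]
Each entry of a triple in $K$ is the sum of the other two, so $r\in B_X$, $s\in B_Y$, and $t\in B_Z=B_{X\cup Y}$. Moreover, for $t\in B_{X\cup Y}$ the pairs $(r,s)$ in~\eqref{eq:rec} are exactly those with $(r,s,t)\in K$. Thus one pass through $K$ computes the table of $X\cup Y$ from the tables of $X$ and $Y$.

The space $K$ is the kernel of the addition map $U_X\times U_Y\times U_Z\to U_V$, which is onto. Since $|X|+|Y|+|Z|=n$ and $\dim U_V=dn$, equation~\eqref{eq:dim} gives
\[
\dim K=d\,\bigl(\rho(X)+\rho(Y)+\rho(Z)\bigr)\le 3d\cdot\rw ,
\]
where we use $\rho(Z)=\rho(X\cup Y)$. Gaussian elimination yields a basis of $K$ in polynomial time, and from it we list the at most $2^{3d\cdot\rw}$ triples. Each triple takes polynomial time if the tables are stored as search trees with $dn$-bit keys. The tree has $2n-1$ nodes and $4^d\le2^{3d\cdot\rw}$, so the bound follows. \qed
\end{proof}

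As usual, storing a maximizer with each table entry lets us recover an optimal labeling. The main result of Belmonte and Sau now follows by choosing the weights.

\begin{theorem}[Belmonte and Sau~\cite{BS21}]\label{thm:main}
Given a decomposition tree of width at most $\rw$, \textsc{Maximum Odd Subgraph} and \textsc{Maximum Even Subgraph} can be solved in time $\Ocal^*(2^{3\rw})$, and \textsc{Odd $q$-Coloring} in time $\Ocal^*(2^{3q\cdot\rw})$. Under the \ETH, none of these problems (with $q\ge3$ fixed) can be solved in time $\Ocal^*(2^{o(\rw)})$.
\end{theorem}
\begin{proof}
For the subgraph problems take $d=1$, and view $x$ as the indicator vector of a set $S$. The second argument of $w_v$ is then the parity of $|N(v)\cap S|$. Let $p=1$ in the odd case and $p=0$ in the even case, and put
\[
w_v(0,0)=w_v(0,1)=0,\qquad w_v(1,p)=1,\qquad w_v(1,1-p)=-\infty .
\]
The total weight is $|S|$ if all degrees in $G[S]$ have parity $p$, and $-\infty$ otherwise.

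For \textsc{Odd $q$-Coloring} take $d=q$, and encode color $i$ by the $i$-th unit vector. Put $w_v(a,b)=0$ if, for some $i$, the vector $a$ is the $i$-th unit vector and the $i$-th coordinate of $b$ is $1$. Put $w_v(a,b)=-\infty$ otherwise. The maps $x$ of finite weight are exactly the odd colorings with at most $q$ colors.

Finally, every decomposition tree has width at most $n$, so the lower bound follows from Theorems~\ref{thm:hard-mos} and~\ref{thm:hard-col}. \qed
\end{proof}

If no tree is supplied, one of width at most $3\rw+1$ can be computed in time $\Ocal^*(2^{\Ocal(\rw)})$ for any graph of rank-width $\rw$~\cite{Oum08}. The running times then become $\Ocal^*(2^{\Ocal(\rw)})$ and $\Ocal^*(2^{\Ocal(q\cdot\rw)})$.

\section{Further research}
\label{sec:concl}

For $d=1$ the tables in Theorem~\ref{thm:dp} have at most $4^{\rw}$ entries, while filling one takes up to $8^{\rw}$ steps. What is the best base of the exponent for \textsc{Maximum Odd Subgraph}? Also, the lower bound for colorings concerns each fixed $q$. It does not say whether the factor $q$ in the exponent is needed, a point related to the question in~\cite{BS21} of whether computing $\Xo$ is fixed-parameter tractable by rank-width.

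\begin{thebibliography}{99}

\bibitem{BBKM26} R.~Belmonte, J.~P. Bravo, N.~K\"ohler, and H.~M\"uller. Complexity classification of colouring problems with parity constraints. arXiv:2607.16879, 2026.

\bibitem{BHKM23} R.~Belmonte, A.~Harutyunyan, N.~K\"ohler, and N.~Melissinos. Odd chromatic number of graph classes. arXiv:2303.03225, 2023.

\bibitem{BS21} R.~Belmonte and I.~Sau. On the complexity of finding large odd induced subgraphs and odd colorings. \emph{Algorithmica}, 83:2351--2373, 2021. arXiv:2002.06078.

\bibitem{BKN23} B.~Bergougnoux, T.~Korhonen, and J.~Nederlof. Tight lower bounds for problems parameterized by rank-width. In \emph{Proc. STACS}, 2023. arXiv:2210.02117.

\bibitem{Bouchet88} A.~Bouchet. Graphic presentations of isotropic systems. \emph{J. Combin. Theory Ser. B}, 45:58--76, 1988.

\bibitem{BTV10} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. $H$-join decomposable graphs and algorithms with runtime single exponential in rankwidth. \emph{Discrete Appl. Math.}, 158:809--819, 2010.

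\bibitem{CaiY11} L.~Cai and B.~Yang. Parameterized complexity of even/odd subgraph problems. \emph{J. Discrete Algorithms}, 9:231--240, 2011.

\bibitem{CP26} B.~Cheng and F.~Pan. Exact maximum likelihood decoding beyond treewidth via rank-decomposition dynamic programming. arXiv:2609.39556, 2026.

\bibitem{CG07} W.~H. Cunningham and J.~Geelen. On integer programming and the branch-width of the constraint matrix. In \emph{Proc. IPCO}, 2007.

\bibitem{FPTbook} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{FK22} A.~Ferber and M.~Krivelevich. Every graph contains a linearly sized induced subgraph with all degrees odd. \emph{Adv. Math.}, 406:108534, 2022.

\bibitem{Forney03} G.~D. Forney, Jr. Codes on graphs: constraint complexity of cycle-free realizations of linear codes. \emph{IEEE Trans. Inform. Theory}, 49:1597--1610, 2003.

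\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem{JKO21} J.~Jeong, E.~J. Kim, and S.~Oum. Finding branch-decompositions of matroids, hypergraphs, and more. \emph{SIAM J. Discrete Math.}, 35:2544--2617, 2021.

\bibitem{JS99} D.~S. Johnson and M.~Szegedy. What are the least tractable instances of max independent set? In \emph{Proc. SODA}, 1999.

\bibitem{Kashyap09} N.~Kashyap. On minimal tree realizations of linear codes. \emph{IEEE Trans. Inform. Theory}, 55, 2009. arXiv:0711.1383.

\bibitem{KSSST26} T.~Kokai, R.~Saito, T.~Suga, T.~Suzuki, and Y.~Tamura. Parameterized complexity of odd domination and its generalization. arXiv:2607.19134, 2026.

\bibitem{Lov79} L.~Lov\'asz. \emph{Combinatorial Problems and Exercises}. North-Holland, 1979.

\bibitem{Oum08} S.~Oum. Approximating rank-width and clique-width quickly. \emph{ACM Trans. Algorithms}, 5(1):10:1--10:20, 2008.

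\bibitem{Poljak74} S.~Poljak. A note on stable sets and colorings of graphs. \emph{Comment. Math. Univ. Carolinae}, 15:307--309, 1974.

\bibitem{Scott01} A.~D. Scott. On induced subgraphs with all degrees odd. \emph{Graphs Combin.}, 17:539--553, 2001.

\bibitem{Wolf78} J.~K. Wolf. Efficient maximum likelihood decoding of linear block codes using a trellis. \emph{IEEE Trans. Inform. Theory}, 24:76--80, 1978.

\end{thebibliography}

\appendix
\section{Domination with parity constraints}
\label{sec:DS}

Suppose that each vertex $v$ comes with a set $L_v\subseteq\F\times\F$ of allowed pairs. We look for a smallest set $S\subseteq V$, with indicator vector $x$, such that $(x_v,|N(v)\cap S|\bmod 2)\in L_v$ for every $v$.

\begin{corollary}
Given a decomposition tree of width at most $\rw$, such a set can be found, or shown not to exist, in time $\Ocal^*(2^{3\rw})$.
\end{corollary}
\begin{proof}
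Apply Theorem~\ref{thm:dp} with $d=1$. An allowed pair $(a,b)$ has weight $-1$ if $a=1$ and weight $0$ if $a=0$. All other pairs have weight $-\infty$. \qed
\end{proof}

The two domination algorithms in the appendix of~\cite{BS21} are special cases. For \textsc{Minimum Odd Dominating Set}, allow every pair except $(0,0)$. For \textsc{Minimum Odd Total Dominating Set}, allow $(0,1)$ and $(1,1)$. Prescribing either $b$ or $a+b$ at each vertex gives \textsc{Parity Domination}, which Kokai et al.~\cite{KSSST26} solve in single-exponential time by clique-width.

\end{document}
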